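\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\pa}{\partial}
\newcommand{\var}{\varphi}
\newcommand{\Wb}{W_{1-\frac1p,p}}

\title[A short proof of the trace theorem]{A short proof of the trace theorem for vector fields satisfying H\"ormander's condition of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The restriction and extension theorems of Berhanu and Pesenson for non-isotropic Sobolev spaces are deduced from one identity for an explicit mollifier. The tools are the chain rule, integration by parts, and the inequalities of Minkowski and Hardy.
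\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a theorem of Gagliardo \cite{G}, the traces on a hyperplane of the functions with one derivative in $L^p(\R^{n+1})$, $1<p<\infty$, form the Besov space of order $1-\frac1p$. Berhanu and Pesenson \cite{BP} proved the analogous result for a system of vector fields which is transversal to the hyperplane and whose tangential part satisfies H\"ormander's condition of order two. Their Besov norm is defined by the flows of the tangential fields. Their proof uses the Campbell--Hausdorff formula, two lemmas of H\"ormander \cite{H} on perturbed flows, an $L^p$ subelliptic estimate, an anisotropic Euclidean trace theorem, a change of basis lemma, Seeley's extension operator and an absorption argument.

Bahouri, Chemin and Xu \cite{BCX} later studied systems of order two in the $L^2$ setting. For brackets of any order there are the restriction theorem of Monti and Morbidelli \cite{MM}, and the restriction and extension theorems of Danielli, Garofalo and Nhieu \cite{DGN} and of Street \cite{S}. These three works rest on Carnot--Carath\'eodory geometry, and they define their Besov norms by the distance or by a Littlewood--Paley decomposition. We do not recover their more general results.

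Here we prove both theorems of \cite{BP} without any of these tools. Let $\pa_t,X_1,\dots,X_k$ be the given fields, with $X_i$ tangent to the hyperplanes $t=\mathrm{const}$, and let $Y_i$ be $X_i$ with its coefficients frozen at $t=0$. We average a function $u(x,t)$ over the points
\[
\Big(x+t\sum_i h_iY_i(x)+t^2z,\ t\Big),\qquad (h,z)\in\R^k\times\R^n,\quad |(h,z)|<1 .
\]
This does not change the trace. The derivatives of the average along $\pa_t$, $X_j$ and $Y_j$ turn out to be sums of averages of $u$, $\pa_tu$ and the $X_iu$, and also sums of averages of $u$, $\pa_tu$ and the $Y_iu$. The first form gives the restriction theorem and the second gives the extension theorem. Only one flow is used at a time.

The ingredients have well-known ancestors. The sets over which we average are affine substitutes for the balls of Fefferman and Phong \cite{FP} and of Nagel, Stein and Wainger \cite{NSW}. Mollifiers adapted to vector fields appear in \cite{H}; Niebel \cite{N} has recently used one, with integration by parts, to prove kinetic regularity estimates. Passing vector fields through a class of integral operators is a device of Rothschild and Stein \cite{RS}, and it also underlies the elementary operators in \cite{S}. Integrating by parts in one factor of a bracket is familiar from Kohn \cite{K}. The final step of each proof, by Hardy's inequality or by Steklov means, is the classical one of Gagliardo and Lions \cite{L}. Our contribution is the observation that the affine averages above reduce both theorems to these classical steps by a few lines of calculus.

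Section 1 contains the statements, the identity for the mollifier (Lemma \ref{identity}) and the proof of the restriction theorem. In Section 2 we prove the extension theorem and deduce that the Besov norm does not depend on the basis.

\section{Statement of results and the restriction theorem}

Write the points of $\R^{n+1}$ as $(x,t)$ with $x\in\R^n$, and identify $\R^n$ with $\{t=0\}$. Let $\cV$ be a real $C^\infty$ subbundle of $T\R^{n+1}$ of rank $k+1$, defined near $0$, and put $\cH=\cV\cap\ker dt$. The hypotheses of \cite{BP} are as follows.

\medskip
(i) The fiber $\cV_0$ is not contained in $\ker dt$. Thus $\cH$ is a bundle of rank $k$ near $0$.

(ii) The sections of $\cH|_{t=0}$ and their brackets $[Y,Y']$ span $T\R^n$ near $0$.
\medskip

For example, $\cV$ may be spanned in $\R^4$ by $\pa_t$, $\pa_{x_1}$ and $\pa_{x_2}+(x_1+t)\pa_{x_3}$. The frozen field $\pa_{x_2}+x_1\pa_{x_3}$ then lies in $\cV$ only where $t=0$. This is the difficulty that a proof has to overcome.

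Let $1<p<\infty$. We write $\|\cdot\|$ for the norm of $L^p(\R^n)$, and $u(t)$ for the function $u(\cdot,t)$. Neighborhoods are open. If $\beta$ is a basis of $\cV$ near $0$ and $U$ is a small neighborhood of $0$ in $\R^{n+1}$, put
\[
\|\var\|_{W_{1,p}(U,\beta)}=\|\var\|_{L^p(U)}+\sum_{X\in\beta}\|X\var\|_{L^p(U)},\qquad \var\in C_0^\infty(U).
\]
If $\beta'=\{Y_1,\dots,Y_k\}$ is a basis of $\cH|_{t=0}$ near $0$ and $V$ is a small neighborhood of $0$ in $\R^n$, put, for $\psi\in C_0^\infty(V)$,
\[
\omega_i(t,\psi)=\sup_{|\tau|\le t}\|\psi\circ e^{\tau Y_i}-\psi\|,\qquad
\|\psi\|_{\Wb(V,\beta')}=\|\psi\|+\sum_{i=1}^k\Big(\int_0^\delta\big[t^{\frac1p-1}\omega_i(t,\psi)\big]^p\,\frac{dt}t\Big)^{\frac1p}.
\]
Here $\delta>0$ is so small that the integral curves issuing from $\overline V$ stay in the domain of $\beta'$ for $|\tau|\le\delta$. The $i$th term of the last sum is just the $L^p(0,\delta)$ norm of $\omega_i(t,\psi)/t$. Since $\omega_i(t,\psi)\le C\|\psi\|$, decreasing $\delta$ gives an equivalent norm. The spaces $W_{1,p}$ and $\Wb$ are the completions of $C_0^\infty$ in these norms; see also Remark \ref{rough}. Finally, let $R\var(x)=\var(x,0)$.

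In the two theorems, (i) and (ii) are assumed, $1<p<\infty$, and the bases $\beta$ and $\beta'$ are arbitrary.

\begin{theorem}\label{restriction}
Let $U$ be a sufficiently small neighborhood of $0$ in $\R^{n+1}$ and let $V=U\cap\R^n$. There is $C>0$ such that
\[
\|R\var\|_{\Wb(V,\beta')}\le C\|\var\|_{W_{1,p}(U,\beta)}\qquad\text{for all }\var\in C_0^\infty(U).
\]
\end{theorem}

\begin{theorem}\label{extension}
Let $U$ be a sufficiently small neighborhood of $0$ in $\R^{n+1}$ and let $V\subset\subset U\cap\R^n$ be a neighborhood of $0$ in $\R^n$. There are a linear map $E\colon C_0^\infty(V)\to C_0^\infty(U)$ and $C>0$ such that
\[
RE\psi=\psi,\qquad \|E\psi\|_{W_{1,p}(U,\beta)}\le C\|\psi\|_{\Wb(V,\beta')}\qquad\text{for all }\psi\in C_0^\infty(V).
\]
In particular, $E$ defines a continuous linear extension map from $\Wb(V,\beta')$ to $W_{1,p}(U,\beta)$.
\end{theorem}

\subsection*{Choice of coordinates}
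We begin with the same normalization as \cite{BP}. By (i), $\cV$ has a section $X_0$ with $dt(X_0)=1$. The map $(x,t)\mapsto e^{tX_0}(x,0)$ is a diffeomorphism near $0$ which preserves $t$, fixes the points of $\R^n$, and carries $\pa_t$ to $X_0$. Pulling back by it leaves $R$, $\beta'$ and the hypotheses unchanged, and alters $L^p$ norms by bounded factors. So we may assume that $\pa_t$ is a section of $\cV$.

Extend each $Y_i$ to a section $X_i$ of $\cH$. Two bases of $\cV$ differ by a smooth invertible matrix and give equivalent norms near $0$, so we may take $\beta=\{\pa_t,X_1,\dots,X_k\}$. After multiplying by a cutoff function equal to $1$ near $0$, we may assume that the $X_i$ and $Y_i=X_i|_{t=0}$ are globally defined and compactly supported. This does not affect the norms when $U$, $V$ and $\delta$ are small. Composition with $e^{\tau Y_i}$ is then bounded on $L^p(\R^n)$, uniformly for bounded $\tau$. We also regard $Y_i$ as a field on $\R^{n+1}$ independent of $t$, and we identify $X_i$ and $Y_i$ with their coefficient vectors in $\R^n$.

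\emph{From now on $Z=(Z_1,\dots,Z_k)$ stands for either of the families $X=(X_1,\dots,X_k)$ and $Y=(Y_1,\dots,Y_k)$.} In both cases $Z_i$ has no $\pa_t$ component and equals $Y_i$ at $t=0$. By (ii), the $Z_i$ and $[Z_i,Z_j]$ therefore span $\ker dt$ near $0$. Writing out the brackets, we get, in a neighborhood $\Omega$ of $0$ in $\R^{n+1}$,
\begin{equation}\label{bracket}
\pa_{x_l}=\sum_j c_{lj}Z_j+\sum_{i,j}c_{lij}Z_iZ_j,\qquad 1\le l\le n,
\end{equation}
with coefficients in $C^\infty(\Omega)$.

\subsection*{Averaging operators}
Let $w=(h,z)\in\R^k\times\R^n$, let $B$ be the open unit ball of this space, and put
\[
\Phi(x,t,w)=x+t\sum_{i=1}^kh_iY_i(x)+t^2z,\qquad u^\Phi(x,t,w)=u\big(\Phi(x,t,w),t\big).
\]
Fix a box $Q=Q_0\times(-\delta,\delta)$ about $0$, so small that for $w\in B$ and $|t|<\delta$ we have $(\Phi,t)\in\Omega$ when $x\in Q_0$, and $|\pa_x\Phi-I|\le\frac12$ in operator norm for all $x$. Then $x\mapsto\Phi(x,t,w)$ is injective, with Jacobian at least $2^{-n}$. We prove the theorems for $U\subset\subset Q$, using this $\delta$ in the Besov norm.

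Let $\cA$ be the vector space of the operators
\[
A[a]u(x,t)=\int_Bu^\Phi(x,t,w)\,a(x,t,w)\,dw,\qquad a\in C_0^\infty(Q\times B).
\]
They map $C^\infty(\R^{n+1})$ into $C_0^\infty(Q)$. If $A=A[a]$ and $c\in C^\infty(\Omega)$, then the operator $Ac\colon u\mapsto A(cu)$ equals $A[ac^\Phi]$ and so belongs to $\cA$. Likewise $tA\in\cA$. Minkowski's inequality and the change of variables $x\mapsto\Phi$ give, for each $A\in\cA$,
\begin{equation}\label{bounded}
\|(Au)(t)\|\le C\|u(t)\|,\qquad |t|<\delta .
\end{equation}
We shall use twice that a smooth function of $(x,t,w)$ which vanishes at $t=0$ is $t$ times a smooth function.

\begin{lemma}\label{parts}
Let $A\in\cA$. Then

{\rm(a)} $tAZ_i\in\cA$;

{\rm(b)} $tA\pa_{x_l}=\sum_jA_jZ_j$ for some $A_1,\dots,A_k\in\cA$.
\end{lemma}

\begin{proof}
At $t=0$ the vector $Z_i^\Phi$ equals $Y_i(x)$. Hence $Z_i^\Phi=Y_i(x)+tr$, with $r=r(x,t,w)$ smooth and $\R^n$-valued. Since $\pa_{h_i}\Phi=tY_i(x)$ and $\pa_z\Phi=t^2I$,
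\[
t\,(Z_iu)^\Phi=\big(tY_i(x)+t^2r\big)\cdot(\nabla_xu)^\Phi=(\pa_{h_i}+r\cdot\nabla_z)\,u^\Phi .
\]
Integration by parts in $w$ gives $tA[a]Z_i=A[-\pa_{h_i}a-\operatorname{div}_z(ar)]$, which is (a). By \eqref{bracket}, (b) holds with
\[
A_j=tAc_{lj}+\sum_it(Ac_{lij})Z_i ,
\]
and $A_j\in\cA$ by (a).
\end{proof}

Choose $\rho\in C_0^\infty(B)$ with integral $1$, and $\chi\in C_0^\infty(Q)$ equal to $1$ on $V\times\{0\}$. Our mollifier is
\[
Su(x,t)=A[\chi\rho]u(x,t)=\chi(x,t)\int_Bu\Big(x+t\sum_ih_iY_i(x)+t^2z,\ t\Big)\rho(w)\,dw .
\]
Since $\Phi=x$ at $t=0$, we have $RSu=Ru$ whenever $Ru$ is supported in $V$.

\begin{lemma}\label{identity}
Let $D$ be one of the fields $\pa_t$, $X_j$, $Y_j$. Put $\epsilon=1$ if $D=\pa_t$, and $\epsilon=0$ otherwise. For either choice of $Z$ there are $A_0,\dots,A_k\in\cA$ such that
\begin{equation}\label{main}
DS=\epsilon\,S\pa_t+A_0+\sum_{i=1}^kA_iZ_i .
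\end{equation}
\end{lemma}

\begin{proof}
Let $D$ act on $\Phi$ in the variables $(x,t)$. At $t=0$ we have $D\Phi=\sum_ib_iY_i(x)$, where $b_i=h_i$ if $D=\pa_t$, while $b_j=1$ and the other $b_i$ vanish if $D$ is $X_j$ or $Y_j$. Hence $D\Phi=\sum_ib_iZ_i^\Phi+tr$ for some smooth $r=(r_1,\dots,r_n)$. By the chain rule,
\[
D(u^\Phi)=\epsilon\,(\pa_tu)^\Phi+\sum_ib_i\,(Z_iu)^\Phi+t\sum_lr_l\,(\pa_{x_l}u)^\Phi .
\]
Differentiating $Su$ under the integral sign, we obtain
\[
DS=\epsilon\,S\pa_t+A[\rho D\chi]+\sum_iA[\chi\rho b_i]Z_i+\sum_ltA[\chi\rho r_l]\pa_{x_l}.
\]
Now apply Lemma \ref{parts}(b) to the last sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
Let $\var\in C_0^\infty(U)$, $\psi=R\var$ and $v=S\var$. Then $v(0)=\psi$ and $v(\delta)=0$. By \eqref{main} with $Z=X$, together with \eqref{bounded},
\begin{equation}\label{frozen}
\|\pa_tv\|_{L^p(Q)}+\sum_i\|Y_iv\|_{L^p(Q)}\le C\|\var\|_{W_{1,p}(U,\beta)} .
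\end{equation}
For $|\tau|\le t<\delta$, the fundamental theorem of calculus, in $t$ and along the flow of $Y_i$, gives
\begin{align*}
\|\psi\circ e^{\tau Y_i}-\psi\|&\le C\|\psi-v(t)\|+\|v(t)\circ e^{\tau Y_i}-v(t)\|\\
&\le C\int_0^t\|(\pa_tv)(s)\|\,ds+Ct\,\|Y_iv(t)\| .
\end{align*}
Take the supremum over $\tau$ and divide by $t$. Hardy's inequality \cite[Theorem 327]{HLP} states that
\[
\Big\|\frac1t\int_0^tF(s)\,ds\Big\|_{L^p(0,\delta)}\le\frac p{p-1}\,\|F\|_{L^p(0,\delta)},\qquad 1<p<\infty .
\]
So the $L^p(0,\delta)$ norm of $\omega_i(t,\psi)/t$ is at most a constant times the left side of \eqref{frozen}. The same is true of $\|\psi\|\le\int_0^\delta\|(\pa_tv)(s)\|\,ds$, by H\"older's inequality.
\end{proof}

\section{Extension and independence of bases}

Let $U$ and $V$ be as in Theorem \ref{extension}, and choose the function $\chi$ above with support in $U$. We regard functions on $\R^n$ as functions on $\R^{n+1}$ independent of $t$, and define
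\[
E\psi=S\psi,\qquad\psi\in C_0^\infty(V).
\]
Then $E$ is linear, $E\psi\in C_0^\infty(U)$ and $RE\psi=\psi$. The formula serves for both signs of $t$, so no reflection is needed.

\begin{lemma}\label{steklov}
For each $A\in\cA$ there is $C>0$ such that, for $\psi\in C_0^\infty(V)$ and $0<|t|<\delta$,
\[
\|(AY_i\psi)(t)\|\le C\,\frac{\omega_i(|t|,\psi)}{|t|}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{parts}(a), the operator $A'=tAY_i$ belongs to $\cA$. Now fix $t$ and form the Steklov mean $g=\frac1t\int_0^t\psi\circ e^{\tau Y_i}\,d\tau$, a smooth function on $\R^n$. Since $tY_ig=\psi\circ e^{tY_i}-\psi$, both $\|\psi-g\|$ and $\|tY_ig\|$ are at most $\omega_i(|t|,\psi)$. At the height $t$ we have
\[
tAY_i\psi=A'(\psi-g)+A(tY_ig),
\]
and it remains to apply \eqref{bounded} to $A'$ and $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $D$ be one of $\pa_t,X_1,\dots,X_k$. Since $\pa_t\psi=0$, formula \eqref{main} with $Z=Y$ reads $DE\psi=A_0\psi+\sum_iA_iY_i\psi$. By \eqref{bounded} and Lemma \ref{steklov},
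\begin{equation}\label{slice}
\|(E\psi)(t)\|+\|(DE\psi)(t)\|\le C\|\psi\|+C\sum_{i=1}^k\frac{\omega_i(|t|,\psi)}{|t|},\qquad0<|t|<\delta .
\end{equation}
Taking the $L^p(-\delta,\delta)$ norm in $t$ proves the theorem.
\end{proof}

The independence of the basis, which is Lemma 1.1 of \cite{BP} and is needed there for the extension theorem, is now a consequence.

\begin{corollary}
Let $\beta'$ and $\beta''$ be bases of $\cH|_{t=0}$ near $0$. If $V$ is small enough, the norms of $\Wb(V,\beta')$ and $\Wb(V,\beta'')$ are equivalent.
\end{corollary}

\begin{proof}
Take $U$ small enough for both bases, and $V\subset\subset U\cap\R^n$. Let $E$ be the extension operator for $\beta'$. Since $\psi=RE\psi$, the two theorems give
\[
\|\psi\|_{\Wb(V,\beta'')}\le C\|E\psi\|_{W_{1,p}(U,\beta)}\le C\|\psi\|_{\Wb(V,\beta')} .
\]
The reverse inequality follows by symmetry.
\end{proof}

\begin{remark}\label{rough}
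The operator $E$ also extends every $\psi\in L^p(\R^n)$ which vanishes outside $V$ and has finite Besov norm, with no appeal to density in that norm. Indeed, for $t\ne0$, Lemma \ref{parts}(a) gives $DE\psi=A_0\psi+t^{-1}\sum_iA_i'\psi$ with $A_i'\in\cA$. The right side contains no derivative of $\psi$. Approximating $\psi$ in $L^p$ by elements of $C_0^\infty(V)$, we see that this formula holds in the sense of distributions in $\{t\neq0\}$, and that \eqref{slice} remains true. By \eqref{bounded} and the same approximation, $t\mapsto(E\psi)(t)$ is continuous in $L^p(\R^n)$, with value $\psi$ at $t=0$. So there is no jump across $t=0$. Hence the distributions $DE\psi$ belong to $L^p(U)$ and satisfy the bound of Theorem \ref{extension}.
\end{remark}

\begin{remark}
The bracket condition enters only through Lemma \ref{parts}(b). The error terms in the proof of Lemma \ref{identity} carry one factor $t$. By Lemma \ref{parts}(a), this factor absorbs one vector field of a product $Z_iZ_j$, leaving a first order derivative. A longer bracket would need a higher power of $t$, which is why the argument is confined to order two.
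\end{remark}

\end{document}
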